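\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{de}{Definition}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{teo}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}
\newtheorem{exa}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{The genera of two fibres of a polynomial with one place at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\in\C[x,y]$ be a polynomial with one place at infinity whose
general fibre has genus $g$. We bound from below the sum of the
geometric genera of any two fibres of $f$ in terms of its
$\delta$-sequence. As a consequence, we determine all the polynomials
of this kind with two rational fibres: besides the coordinates there
is, up to equivalence, exactly one for each of the Dynkin types
$A_{2g}$, $E_6$ and $E_8$. This settles a question of Assi and Mahboub.
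Moreover, the sum of the two genera is at least $g/60$, unless $f$ is
equivalent to $x^2+p(y)$ or to one of the two polynomials of type $E$.
The proof compares adjoint linear systems at infinity with the
cohomology of an auxiliary threefold.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies how degenerate two members of a pencil of affine
plane curves $C_c=\{f=c\}$, $c\in\C$, can be at the same time, when $f$
has one place at infinity. The main result is a lower bound for the sum
$g(C_a)+g(C_b)$ of the geometric genera of two distinct fibres, valid
for arbitrary singularities. From it we deduce the complete list of the
pencils with two rational members.

The bound rests on Section \ref{adjoint}, where we count the $2$-forms
on $\C^2$ that are square integrable against a negative power of
$1+|f|$. These forms give holomorphic $3$-forms on the threefold
$w^2=f(x,y)-T_N(z)$, where $T_N$ is a Chebyshev polynomial. On the other
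hand, if the fibres $C_1$ and $C_{-1}$ have small genus, then the part
of the cohomology of this threefold that can carry such forms is small.
We compare both estimates as $N$ tends to infinity.

Curves with one place at infinity were studied systematically by
Abhyankar and Moh \cite{AM}. Moh \cite{Mo} proved that, if $C_0$ has one
place at infinity, then so do all the curves $C_c$, and they are
equisingular there. If one of them is smooth and rational, then $f$ is a
coordinate, by the Abhyankar--Moh--Suzuki Theorem (see \cite{AM2,Su}).
A single singular fibre can be rational however large the genus $g$ of
the general fibre is, as $y^n+x^q$ shows. Assi \cite{As} proved that,
if $f$ is not a coordinate, then at most two fibres are rational, and he
described their singularities when there are two. It remained to decide
for which polynomials there are two. In their recent account
\cite[Section 4]{AMa}, Assi and Mahboub report that they have no example
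of degree at least $4$, and they state the expectation that in those
degrees at most one fibre is singular and rational.

Our results are in Section \ref{main}. Theorem \ref{ineq} says that
$g(C_a)+g(C_b)\geq\kappa(f)$, where $\kappa(f)$ is an explicit rational
number computed from the $\delta$-sequence. Theorem \ref{class} says
that the expectation of Assi and Mahboub holds with exactly the
following exceptions, up to equivalence: the polynomials
$x^2+T_{2g+1}(y)$, the quartic
$$y^4+12(x-1)y^2+6x^3-6x,$$
and one quintic. Theorem \ref{linear} goes beyond the rational case. It
says that $g(C_a)+g(C_b)\geq g/60$ for every $f$ which is not equivalent
to that quartic, to that quintic or to a polynomial $x^2+p(y)$.

Several ideas that we use come from elsewhere. Adding a Chebyshev
polynomial in order to gather the critical points of two levels on one
hypersurface is Chmutov's device \cite{Ch}. Bounding singularities by
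Hodge numbers of a double cover goes back to Clemens \cite{Cl} and
Varchenko \cite{Va}; see \cite{NS} for the spectrum at infinity. The
count of Section \ref{adjoint} is an analogue at infinity of M. Saito's
formula for the exponents of a plane branch \cite{Sa}. Finally, the
Dynkin types in Theorem \ref{class} have a local precedent in A'Campo's
study of morsifications with two critical values \cite{AC}, and a
topological one in Leininger's work on pairs of multitwists \cite{Le}.

All varieties are defined over $\C$, and cohomology has complex
coefficients. We write $K_X$ for a canonical divisor of $X$, $\lambda$
for the Lebesgue measure and $t_+=\max\{t,0\}$.

\section{Preliminaries}

\subsection{Polynomials with one place at infinity}\label{oneplace}

\begin{de}
{\rm A polynomial $f\in\C[x,y]$ has {\it one place at infinity} if the
projective curve that it defines meets the line at infinity in a single
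point, and is reduced and analytically irreducible there. Two
polynomials $f$ and $f'$ are {\it equivalent} if $f'=A\circ f\circ\phi$,
where $\phi$ and $A$ are polynomial automorphisms of $\C^2$ and $\C$.
A {\it coordinate} is a polynomial equivalent to $x$.}
\end{de}

Fix a polynomial $f$ with one place at infinity which is not a
coordinate. After an automorphism of $\C^2$ we may assume, and we always
will, that its degree is as small as possible. Then its
$\delta$-sequence $(\delta_0,\ldots,\delta_s)$ satisfies
$\delta_0=\deg f>\delta_1$ and $\delta_1\nmid\delta_0$. Put
$d_k=\gcd(\delta_0,\ldots,\delta_{k-1})$, $m_0=1$ and, for
$1\leq k\leq s$,
$$n_k=d_k/d_{k+1},\qquad q_k=\delta_k/d_{k+1},\qquad m_k=n_kq_k,\qquad
e_k=n_km_{k-1}-q_k.$$
We use the following form of the theory of Abhyankar and Moh
(see \cite{AM,Su}). By the {\it boundary} of a surface containing $\C^2$
we mean the complement of $\C^2$.

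\begin{itemize}
\item[(P1)] One has $d_{s+1}=1$, $n_k\geq2$, $q_k\geq 1$,
$\gcd(n_k,q_k)=1$ and $e_k>0$. Moreover, $n_1>q_1\geq2$.

\item[(P2)] The branch at infinity is resolved by a sequence
$X_s\to\cdots\to X_0=\PP^2$ as follows. Let $E_0$ be the line at
infinity. For $1\leq k\leq s$, the closure of $C_0$ in $X_{k-1}$ meets
the boundary at a single point, which is a smooth point of the boundary
lying on $E_{k-1}$. There are analytic coordinates $(u,v)$ at this point
such that $E_{k-1}=\{u=0\}$ and the curve has equation
$$(v^{n_k}-u^{e_k})^{d_{k+1}}+\text{terms of higher weight}=0,$$
the weights of $u$ and $v$ being $n_k$ and $e_k$. The morphism
$X_k\to X_{k-1}$ is the shortest sequence of blowing-ups, toric with
respect to $(u,v)$, that creates the divisor $E_k$ with these weights.
\end{itemize}

In particular, if $s=1$ and $(n,q)=(n_1,q_1)$, then, after a linear
change of variables,
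\begin{equation}\label{sone}
f=y^n+x^q+\sum_{ni+qj<nq}c_{ij}x^iy^j .
\end{equation}

Denote by $P_k$ the divisor of poles of $f$ on $X_k$, divided by
$d_{k+1}$, and define $g_k$ by $2g_k-2=P_k\cdot(P_k+K_{X_k})$.

\begin{lem}\label{polar}
The divisor $P_k$ is integral, nef and big, and its support is the whole
boundary. The coefficient of $E_k$ in $P_k$ is $m_k$. One has
$P_k\cdot E_k=1$, and $P_k$ has degree $0$ on the other boundary
components. Moreover, $g_0=0$ and
\begin{equation}\label{genus}
g_k=n_kg_{k-1}+\tfrac12(n_k-1)(q_k-1).
\end{equation}
\end{lem}

\begin{proof}
We have $P_0=E_0$. Let $k\geq1$ and write
$(n,q,e,m)=(n_k,q_k,e_k,m_{k-1})$. On the strict transforms of the
boundary components of $X_{k-1}$, the coefficients of $P_k$ are those of
$nP_{k-1}$. By (P2), the exceptional divisor with weights $(w_1,w_2)$
has coefficient
\begin{equation}\label{coef}
nmw_1-\min\{ew_1,nw_2\}\geq qw_1>0.
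\end{equation}
For $(w_1,w_2)=(n,e)$ this coefficient is $nq=m_k$.

The closure of $C_0$ in $X_k$ is linearly equivalent to $d_{k+1}P_k$.
It meets the boundary only on $E_k$, with multiplicity $d_{k+1}$. This
gives the intersection numbers, and hence $P_k^2=m_k>0$. Since $C_0$ is
irreducible, $P_k$ is nef and big.

By (\ref{coef}), $P_k$ is the pull-back of $nP_{k-1}$ minus the
exceptional part of the total transform of the germ $v^n=u^e$. The delta
invariant of this germ is $(n-1)(e-1)/2$. Therefore
$$2g_k-2=n(2g_{k-1}-2)+n(n-1)m-(n-1)(e-1),$$
which is (\ref{genus}) because $nm-e=q$.
\end{proof}

\subsection{The fibres}\label{fibres}

On $X_s$ the function $f$ has a single point of indeterminacy, where
$f=v/u^{m_s}$ in suitable coordinates. After $m_s$ further blowing-ups
we get a surface $X$ and a morphism $\bar f:X\to\PP^1$. The last
exceptional curve is a section, and all the other boundary components
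lie over $\infty$. So, for $c\in\C$, the fibre $\bar f^{-1}(c)$ meets
the boundary once, transversally. Since each of its components has to
meet the boundary, it is an integral curve, the closure $\bar C_c$ of
$C_c$. The general fibre has genus $g=g_s\geq1$.

Denote by $g(C_c)$ the geometric genus of $C_c$, and by $\mu_c$ the sum
of the Milnor numbers $\mu_p$ of its singular points $p$. Let $M_c$ be
the monodromy around $c$ on the first cohomology group of a nearby
fibre of $\bar f$.

\begin{lem}\label{mono}
The following statements hold.
\begin{itemize}
\item[(a)] $\sum_{c\in\C}\mu_c=2g$.
\item[(b)] $\operatorname{rank}(M_c-1)\leq\mu_c$.
\item[(c)] $\dim\ker(M_c-1)^2\geq4g-2\mu_c-2g(C_c)$.
\item[(d)] $g-g(C_c)\leq\mu_c$, with equality if and only if all the
singular points of $C_c$ are nodes.
\end{itemize}
\end{lem}

\begin{proof}
Let $F_p$ be the Milnor fibre at $p$, and $r_p$ the number of branches.
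As $\bar C_c$ is integral, the sequence of vanishing cycles is short
exact:
$$0\to H^1(\bar C_c)\to H^1(\bar C_t)\to\bigoplus_pH^1(F_p)\to0.$$
The first term has dimension $2g-\mu_c$, and $M_c$ acts trivially on it.
This proves (b). It also shows that $C_c$ has Euler characteristic
$1-2g+\mu_c$, and (a) follows because that of $\C^2$ is $1$.

The invariant part of $H^1(F_p)$ has dimension $r_p-1$, and Milnor's
formula \cite{Mi} gives
$$\sum_p(\mu_p+r_p-1)=2\,(g-g(C_c)).$$
The preimage of the invariant part of $\bigoplus_pH^1(F_p)$ is killed by
$(M_c-1)^2$, and its dimension is $2g-\mu_c+\sum_p(r_p-1)$. This proves
(c). Finally, at a singular point $r_p-1\leq\mu_p$, with equality only
for a node, which proves (d).
\end{proof}

\subsection{Simple singularities and Coxeter planes}\label{weyl}

The facts in this section will only be used in Section \ref{rational}.
Let $(n,q)$ be $(2g+1,2)$, $(4,3)$ or $(5,3)$, and let $W$ be the Weyl
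group of type $A_{2g}$, $E_6$ or $E_8$, respectively. Denote by $V$ its
complex reflection representation and by $h$ its Coxeter number, and set
$\zeta=e^{2\pi i/h}$. Consider the miniversal deformation
$$F_t=y^n+x^q+\sum_{0\leq i\leq q-2,\ 0\leq j\leq n-2}t_{ij}x^iy^j.$$

\begin{itemize}
\item[(W1)] There are basic homogeneous invariants $I_{ij}$ of $W$, of
degrees $h(1-i/q-j/n)$, with the following property. If $I=(I_{ij})$ and
$v\in V$, then the singular points of the curve $F_{I(v)}=0$ correspond
bijectively, preserving types, to the irreducible factors of the
stabilizer $W_v$ (see \cite{Ar,Br,Sl}).

\item[(W2)] A Coxeter element $w$ has order $h$. It does not have the
eigenvalue $1$, and $\zeta^{\pm1}$ are simple eigenvalues. Their
eigenvectors span the {\it Coxeter plane} $\Pi$ of $w$. There are
coordinates $(z_+,z_-)$ on $\Pi$ in which $w$ acts as
$(\zeta z_+,\zeta^{-1}z_-)$ and another element of $W$ acts as
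$(z_-,z_+)$. A non-zero vector $v\in\Pi$ has non-trivial stabilizer if
and only if $z_+^h=z_-^h$, and then $W_v$ has type
$A_1\times\cdots\times A_1$ (see \cite[3.16--3.19]{Hu}).

\item[(W3)] The elements of $W$ having a $\zeta$-eigenvector with
trivial stabilizer are the Coxeter elements, and they form one conjugacy
class \cite[Theorem 4.2]{Sp}.
\end{itemize}

\section{Adjoint linear systems at infinity}\label{adjoint}

We keep the notations of Section \ref{oneplace}. For $0<\alpha<1$,
consider the vector space
$$U_\alpha=\Big\{H\in\C[x,y]\ \Big|\
\int_{\C^2}|H|^2(1+|f|)^{-2\alpha}\,d\lambda<\infty\Big\}.$$
The aim of this section is to bound its dimension from below by means of
the following numbers.

\begin{de}
{\rm For coprime positive integers $n$ and $q$, let $S(n,q)$ be the set
of those numbers $b/n+c/q$, with $b$ and $c$ positive integers, that are
less than $1$. It has $(n-1)(q-1)/2$ elements. Define multisets
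$\Sigma_k$ of numbers in $(0,1)$ by $\Sigma_0=\emptyset$ and
$$\Sigma_k=\Big\{\frac{\sigma+i}{n_k}\ \Big|\ \sigma\in\Sigma_{k-1},\
0\leq i<n_k\Big\}\sqcup S(n_k,q_k).$$
We set $\Sigma=\Sigma_s$ and
$\kappa(f)=\sum_{\sigma\in\Sigma}(1-2\sigma)_+$.}
\end{de}

By (\ref{genus}), $\Sigma_k$ has $g_k$ elements. Explicitly,
\begin{equation}\label{sigma}
\Sigma=\bigsqcup_{k=1}^s\Big\{\frac{\beta+i}{d_{k+1}}\ \Big|\
\beta\in S(n_k,q_k),\ 0\leq i<d_{k+1}\Big\}.
\end{equation}

\begin{pro}\label{count}
For $0<\alpha<1$ one has
$\dim U_\alpha\geq\#\{\sigma\in\Sigma\mid\sigma<\alpha\}$.
\end{pro}

\begin{proof}
The spaces $U_\alpha$ increase with $\alpha$, so we may decrease
$\alpha$ slightly and assume that it is irrational. For irrational
$\beta>0$ put
$$\psi_k(\beta)=h^0(X_k,K_{X_k}+\lceil\beta P_k\rceil).$$

First we check that $\dim U_\alpha\geq\psi_s(\alpha)$. A section of
$K_{X_s}+\lceil\alpha P_s\rceil$ is a form $H\,dx\wedge dy$ with
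$H\in\C[x,y]$. Near a boundary point, let $u_i$ be equations of the
boundary components and $c_i$ their coefficients in $P_s$. Away from the
point of indeterminacy, the integrand defining $U_\alpha$ is at most a
constant times $\prod_i|u_i|^{2(\alpha c_i-\lceil\alpha c_i\rceil)}$.
At that point there is an additional factor $|v|^{-2\alpha}$. All the
exponents are greater than $-2$, so $H\in U_\alpha$.

It is now enough to prove, by induction on $k$, that
\begin{equation}\label{ind}
\psi_k(\alpha)\geq\#\{\sigma\in\Sigma_k\mid\sigma<\alpha\}
\quad\text{for all irrational }\alpha\in(0,1).
\end{equation}
This is trivial for $k=0$. Let $k\geq1$ and write
$(n,q,e,m)=(n_k,q_k,e_k,m_{k-1})$.

The divisor $P_{k-1}$ is nef and big, and its support has simple normal
crossings. By the Kawamata--Viehweg Theorem \cite[9.1.18]{La},
$\psi_{k-1}(\beta)$ is the Euler characteristic of
$K_{X_{k-1}}+\lceil\beta P_{k-1}\rceil$. The Riemann--Roch Theorem and
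Lemma \ref{polar} give
$$\psi_{k-1}(\beta+1)-\psi_{k-1}(\beta)
=P_{k-1}\cdot\lceil\beta P_{k-1}\rceil+g_{k-1}-1
=\lfloor m\beta\rfloor+g_{k-1}.$$
Hence, if $l=\lfloor n\alpha\rfloor$,
\begin{equation}\label{step1}
\psi_{k-1}(n\alpha)=\psi_{k-1}(n\alpha-l)+l\,g_{k-1}
+\sum_{b=1}^l\lfloor m(n\alpha-b)\rfloor .
\end{equation}

In the coordinates of (P2), a section of
$K_{X_{k-1}}+\lceil n\alpha P_{k-1}\rceil$ has an expansion
$$\omega=\sum_{a<nm\alpha,\ b\geq1}c_{ab}\,u^{-a}v^b\,
\frac{du\wedge dv}{uv}.$$
Its term of index $(a,b)$ has order $-aw_1+bw_2-1$ along the exceptional
divisor with weights $(w_1,w_2)$. So, by (\ref{coef}), $\omega$ is a
section of $K_{X_k}+\lceil\alpha P_k\rceil$ provided that all its
non-zero terms satisfy
$$(nm\alpha-a)w_1+bw_2>\alpha\min\{ew_1,nw_2\}
\quad\text{for all }w_1,w_2>0.$$
This inequality holds when $(nm\alpha-a)/e+b/n>\alpha$. Since $e=nm-q$,
the remaining indices are those with
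$$1\leq b\leq l\quad\text{and}\quad mb+q(\alpha-b/n)<a<nm\alpha .$$
For each such $b$ there are
$\lfloor m(n\alpha-b)\rfloor-\lfloor q(\alpha-b/n)\rfloor$ values of
$a$. Imposing the vanishing of the corresponding coefficients and using
(\ref{step1}), we get
$$\psi_k(\alpha)\geq\psi_{k-1}(n\alpha-l)+l\,g_{k-1}
+\sum_{b=1}^l\lfloor q(\alpha-b/n)\rfloor .$$
The last sum counts the elements of $S(n,q)$ below $\alpha$. By the
induction hypothesis, the sum of the first two terms is at least the
number of elements $(\sigma+i)/n$ of $\Sigma_k$ below $\alpha$. This
proves (\ref{ind}).
\end{proof}

\section{The genera of two fibres}\label{main}

\subsection{The main inequality}

\begin{teo}\label{ineq}
Let $f$ be a polynomial with one place at infinity which is not a
coordinate. Then, for all distinct $a,b\in\C$,
$$g(C_a)+g(C_b)\geq\kappa(f).$$
\end{teo}

\begin{proof}
After an affine change of the values of $f$, which does not alter its
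$\delta$-sequence, we can assume that $\{a,b\}=\{1,-1\}$. Put
$G=g(C_1)+g(C_{-1})$.

Let $N\geq3$ be odd, and let $T_N$ be the Chebyshev polynomial of degree
$N$. Its critical points are simple; half of them have value $1$ and the
other half have value $-1$. The polynomial $w^2+T_N(z)$ has one place at
infinity. Let $X'\to\PP^1$ be the fibration associated with it in
Section \ref{fibres}, whose general fibre has genus $(N-1)/2$.

Let $B$ be the complement in $\C$ of $\pm1$ and of the critical values
of $f$. Denote by $\pi:Z^\circ\to B$ the fibre product of $X$ and $X'$
over $B$. It is a smooth projective morphism, whose fibres are products
of two curves. Let $Z$ be a smooth projective compactification of
$Z^\circ$. It is birational to the hypersurface
$$Y=\{w^2=f(x,y)-T_N(z)\}\subset\C^4 .$$
Let $\mathcal V$ and $\mathcal V'$ be the local systems on $B$ formed by
the first cohomology groups of the fibres of $X$ and $X'$. Set
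$\mathcal L=\mathcal V\otimes\mathcal V'$, and let $\rho$ be the rank of
the natural map $H^1_c(B,\mathcal L)\to H^1(B,\mathcal L)$. We will
prove that
\begin{equation}\label{chain}
N\kappa(f)-2g\ \leq\ 2h^{3,0}(Z)\ \leq\ \rho\ \leq\ (N-1)G+4g .
\end{equation}
The theorem follows by dividing by $N$ and letting $N$ tend to infinity.

\medskip
\noindent{\it The first inequality.}
Let $1\leq j\leq(N-1)/2$, $\alpha=1/2-j/N$ and $H\in U_\alpha$. We claim
that the form
$$\Omega=H(x,y)\,z^{j-1}\,\frac{dx\wedge dy\wedge dz}{w}$$
is square integrable on $Y\setminus\{w=0\}$. Up to a constant factor,
the integral is
$$\int_{\C^2}|H|^2J(f)\,d\lambda,\qquad\text{where}\qquad
J(t)=\int_{\C}\frac{|z|^{2j-2}}{|t-T_N(z)|}\,d\lambda(z).$$
The integral $J(t)$ converges at infinity because $2j<N$.

Substitute $z=|t|^{1/N}z'$ and divide the denominator by $|t|$. For
large $|t|$, the resulting polynomial in $z'$ is close to the compact
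family $e^{i\theta}-2^{N-1}z'^N$, whose members have simple roots. So
there is $R>1$ such that $J(t)=O(|t|^{2j/N-1})=O(|t|^{-2\alpha})$ for
$|t|\geq R$. Since $H\in U_\alpha$, the integral over $\{|f|\geq R\}$ is
finite.

For $|t|\leq R$ we have $J(t)=O\big(1+\big|\log|t^2-1|\big|\big)$,
because the critical points of $T_N$ are simple. The form
$H\,dx\wedge dy$ is square integrable wherever $f$ is bounded, so it is
holomorphic on $\bar f^{-1}(\C)$. The function $\log|\bar f^2-1|$ is
locally integrable there, and $\{|\bar f|\leq R\}$ is compact. So the
integral over $\{|f|\leq R\}$ is also finite, and the claim is proved.

A square integrable holomorphic form of top degree on a Zariski open
subset of $Z$ extends to $Z$. Therefore, by Proposition \ref{count},
$$h^{3,0}(Z)\geq\sum_{j=1}^{(N-1)/2}\dim U_{1/2-j/N}
\geq\sum_{\sigma\in\Sigma}\#\{j\geq1\mid j<N(\tfrac12-\sigma)\}
\geq\frac N2\,\kappa(f)-g .$$

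\medskip
\noindent{\it The second inequality.}
Let $D=Z\setminus Z^\circ$ and $\mathcal H=H^{3,0}(Z)\oplus H^{0,3}(Z)$.
As $\dim D\leq2$, only Hodge types $(p,q)$ with $p,q\leq2$ occur in
$H^3(D)$ \cite[8.2.4]{De}. So $\mathcal H$ maps to zero in $H^3(D)$, and
its elements come from $H^3_c(Z^\circ)$. The cup product is
non-degenerate on $\mathcal H$. A class that vanishes on $Z^\circ$ is
orthogonal to the image of $H^3_c(Z^\circ)$, so $\mathcal H$ injects
into $H^3(Z^\circ)$. It follows that the map
$H^3_c(Z^\circ)\to H^3(Z^\circ)$ has rank at least $2h^{3,0}(Z)$.

For a local system on the affine curve $B$, the groups $H^0_c$ and $H^2$
vanish. The Leray spectral sequences then show that the above map
factors through
$$H^1_c(B,R^2\pi_*\C)\to H^1(B,R^2\pi_*\C).$$
Now $R^2\pi_*\C=\mathcal L\oplus\C^2$, and the constant summands
contribute nothing to the rank, because $H^1(\PP^1)=0$. Hence
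$2h^{3,0}(Z)\leq\rho$.

\medskip
\noindent{\it The third inequality.}
If $\iota:B\to\PP^1$ is the inclusion, then
$\rho=h^1(\PP^1,\iota_*\mathcal L)$. For $c\in\PP^1\setminus B$, let
$\nu_c$ be the codimension of the invariants of the local monodromy of
$\mathcal L$ at $c$. As $\mathcal L$ is self-dual of rank $2g(N-1)$, the
Euler--Poincar\'e formula reads
\begin{equation}\label{EP}
\rho=\sum_c\nu_c-4g(N-1)+2h^0(B,\mathcal L).
\end{equation}

At infinity we use the trivial bound $\nu_\infty\leq2g(N-1)$. The
monodromy of $\mathcal V'$ at infinity is that of the singularity
$w^2+z^N$, whose eigenvalues are distinct. So the fibre of
$\mathcal V'$ is a cyclic module over this monodromy, and the invariants
of $\mathcal L\cong\mathcal Hom(\mathcal V',\mathcal V)$ at infinity
have dimension at most $2g$. In particular, $h^0(B,\mathcal L)\leq2g$.

At a finite point $c\neq\pm1$ the monodromy of $\mathcal V'$ is trivial,
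and Lemma \ref{mono}(b) gives $\nu_c\leq(N-1)\mu_c$.

At $c=\pm1$ the fibre of $X'$ is an irreducible curve with $(N-1)/2$
nodes. By the Picard--Lefschetz formula, the monodromy of $\mathcal V'$
consists of $(N-1)/2$ unipotent Jordan blocks of size $2$. The
invariants of the tensor product of $M_c$ with one such block are
isomorphic to $\ker(M_c-1)^2$. By Lemma \ref{mono}(c),
$$\nu_c\leq2g(N-1)-\frac{N-1}2\big(4g-2\mu_c-2g(C_c)\big)
=(N-1)\big(\mu_c+g(C_c)\big).$$

Adding up and using Lemma \ref{mono}(a), we obtain
$\sum_c\nu_c\leq(N-1)(4g+G)$. Together with (\ref{EP}), this completes
the proof of (\ref{chain}).
\end{proof}

\subsection{Polynomials with two rational fibres}\label{rational}

\begin{teo}\label{class}
Let $f$ be a polynomial with one place at infinity which is not a
coordinate. If $f$ has two rational fibres, then its $\delta$-sequence,
normalized as in Section \ref{oneplace}, is $(2g+1,2)$, $(4,3)$ or
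$(5,3)$. Conversely, for each of these sequences there is exactly one
polynomial with two rational fibres, up to equivalence.
\end{teo}

\begin{proof}
Assume that $C_a$ and $C_b$ are rational, with $a\neq b$. By Theorem
\ref{ineq}, no element of $\Sigma$ is less than $1/2$. By (P1) and
(\ref{sigma}), the number $1/n_1+1/q_1$ is less than $1$, and its
quotient by $d_2$ belongs to $\Sigma$. Hence $d_2=1$, that is $s=1$, and
$1/n_1+1/q_1\geq1/2$. As $n_1>q_1\geq2$ are coprime, $(n,q)=(n_1,q_1)$
is one of the pairs in the statement.

Take now the notations of Section \ref{weyl}. In (\ref{sone}) we can
remove the terms divisible by $x^{q-1}$, other than $x^q$, by adding to
$x$ a polynomial in $y$. Then we can remove the term in $y^{n-1}$ by
translating $y$. So every polynomial with $\delta$-sequence $(n,q)$ is
equivalent to some $F_t$. Its translates $F_t-c$ form a line in the
parameter space, parallel to the $t_{00}$-axis. We call such lines
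{\it vertical}.

\medskip
\noindent{\it Existence.}
Let $\Pi$ be a Coxeter plane. By (W2), the restriction to $\Pi$ of an
invariant of $W$ is a polynomial in $Q=z_+z_-$ and $R=z_+^h+z_-^h$. For
$(i,j)\neq(0,0)$, the invariant $I_{ij}$ has degree less than $h$, so
its restriction depends only on $Q$. The restriction of $I_{00}$ is a
polynomial in $Q$ plus a constant multiple of $R$. This constant is not
zero, because $I^{-1}(0)=\{0\}$.

Therefore, for $\xi\neq0$, the map $I$ sends the conic
$\{Q=\xi\}\subset\Pi$ onto a vertical line $\ell_\xi$, on which $R$ is
an affine coordinate. By (W1) and (W2), the singular curves in
$\ell_\xi$ are the two given by $R^2=4\xi^h$, and they have only nodes.
By Lemma \ref{mono}(a) and (d), their geometric genera add up to zero.

The line $\ell_\xi$ does not depend on the choice of $\Pi$, up to a
change of $\xi$, by (W3). The conics $\{Q=\xi\}$ are homothetic and the
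$I_{ij}$ are homogeneous. So the polynomials in all the lines
$\ell_\xi$ are equivalent, by rescaling $x$, $y$ and the values, and
adding constants.

\medskip
\noindent{\it Uniqueness.}
Assume that $F_t$ has two rational fibres, over $a$ and $b$, and let
$\ell$ be its vertical line, with coordinate $c$. By Lemma
\ref{mono}(a) and (d), these two fibres have only nodes and all the
others are smooth. We will show that $\ell$ is one of the lines
$\ell_\xi$.

Write $-c=\tau^h$. Since $y^n+x^q+1=0$ is smooth, $I$ is \'etale over
the corresponding point. By homogeneity, $I^{-1}(\ell)$ has a branch at
infinity of the form $v(\tau)=\tau\,(v_\infty+O(1/\tau))$, where
$v_\infty$ has trivial stabilizer. The points $v(\zeta\tau)$ and
$v(\tau)$ have the same image, so $v(\zeta\tau)=w\,v(\tau)$ for some
$w\in W$. Then $wv_\infty=\zeta v_\infty$, and $w$ is a Coxeter element
by (W3).

Let $\Gamma$ be the normalization of the component of $I^{-1}(\ell)$
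that contains this branch. It is a Galois cover of $\ell$, unramified
outside $a$ and $b$, with ramification index $h\geq3$ at infinity. By
(W1), the inertia groups over $a$ and $b$ are cyclic subgroups of groups
of type $A_1\times\cdots\times A_1$, so their orders are at most $2$.
Thus the Galois group is generated by two involutions whose product has
order $h$. Consequently $\Gamma\cong\C^*$, with a coordinate $z$ such
that $c$ is an affine function of $z^h+z^{-h}$. We may assume that our
branch is $z=\infty$, and then $w$ acts by $z\mapsto\zeta z$.

By homogeneity, the points of $I^{-1}(\ell)$ have norm $O(|c|^{1/h})$ as
$c\to\infty$. Hence the map $\Gamma\to V$ has the form
$$z\mapsto zv_++v_0+z^{-1}v_-,$$
and $v_\pm\neq0$ because $c$ is unbounded at both ends of $\Gamma$.
Equivariance gives $wv_0=v_0$ and $wv_\pm=\zeta^{\pm1}v_\pm$. By (W2),
$v_0=0$ and the image of $\Gamma$ is a conic $\{Q=\xi\}$, with
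$\xi\neq0$, in the Coxeter plane of $w$. So $\ell=\ell_\xi$.
\end{proof}

We denote by $f_{A_{2g}}$, $f_{E_6}$ and $f_{E_8}$ the polynomials given
by Theorem \ref{class}. Their degrees are $2g+1$, $4$ and $5$.

\begin{exa}
{\rm One can take $f_{A_{2g}}=x^2+T_{2g+1}(y)$, whose fibres over $\pm1$
have $g$ nodes each, and
$$f_{E_6}=y^4+12(x-1)y^2+6(x^3-x).$$
Indeed, the critical points of the last polynomial lie on $y=0$ or on
$y^2=6(1-x)$. On these curves it restricts to $6(x^3-x)$ and to
$6\big((x-2)^3-(x-2)\big)$, respectively. So there are six critical
points, three on each of the levels $\pm4/\sqrt3$. Since $g=3$, they are
nodes and both fibres are rational.}
\end{exa}

\subsection{A linear lower bound}

To estimate $\kappa(f)$ we need two elementary inequalities. For
positive integers $p$ and $q$, put
$$K(p,q)=\sum_{b,c\geq1}\Big(1-\frac{2b}p-\frac{2c}q\Big)_+ .$$

\begin{lem}\label{sums}
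Let $p<q$ be coprime positive integers and $\gamma=(p-1)(q-1)/2$.
\begin{itemize}
\item[(a)] If $p\geq3$ and $\gamma>42$, then $K(p,q)\geq\gamma/42$.
\item[(b)] For every integer $d\geq2$,
$$\sum_{\beta\in S(p,q)}\ \sum_{i=0}^{d-1}
\Big(1-\frac{2(\beta+i)}d\Big)_+\geq\frac{d\gamma}{12}.$$
\end{itemize}
\end{lem}

\begin{proof}
The trapezoidal rule overestimates the integral of a convex function.
So, for $t>0$ and every positive integer $q$,
\begin{equation}\label{trap}
\sum_{c\geq1}(t-2c/q)_+\geq qt^2/4-t/2 .
\end{equation}
We also have $\sum_{b\geq1}(p-2b)_+^2=p(p-1)(p-2)/6$ and
$\sum_{b\geq1}(p-2b)_+\leq(p-1)^2/4$. Summing (\ref{trap}) over the
positive numbers $t=1-2b/p$ we get, for all positive integers $p$ and
$q$,
\begin{equation}\label{K}
K(p,q)\geq\frac{p-1}{24p}\big(q(p-2)-3(p-1)\big).
\end{equation}

To prove (a), write (\ref{K}) as
\begin{equation}\label{ratio}
\frac{12K(p,q)}{\gamma}\geq1-\frac2p-\frac{2-1/p}{q-1}.
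\end{equation}
If $p=3$, then $q-1=\gamma>42$. If $p\geq4$, then $q\geq11$, because
$(q-1)(q-2)\geq2\gamma>84$. In both cases the right-hand side of
(\ref{ratio}) is at least $2/7$.

In (b) we may assume that $p\geq2$. If $d\geq3$ then, by (\ref{trap}),
each $\beta$ contributes at least
$\sum_{i\geq1}(1-2i/d)_+\geq d/4-1/2\geq d/12$. If $d=2$, the sum is
$K(2p,2q)$. For $p=2$ it equals $(q-1)^2/(8q)\geq\gamma/6$. For $p\geq3$
we have $2p+1\leq3\gamma$, and (\ref{K}) gives
$$K(2p,2q)\geq\frac{2p-1}{48p}\,(8\gamma-2p-1)\geq\frac{25\gamma}{144}
\geq\frac\gamma6 .\qedhere$$
\end{proof}

\begin{teo}\label{linear}
Let $f$ be a polynomial with one place at infinity whose general fibre
has genus $g$. Assume that $f$ is not equivalent to $f_{E_6}$, to
$f_{E_8}$ or to a polynomial $x^2+p(y)$. Then, for all distinct
$a,b\in\C$,
$$g(C_a)+g(C_b)\geq g/60 .$$
\end{teo}

\begin{proof}
Coordinates are equivalent to $x^2+y$, so $f$ is not one. By Theorem
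\ref{class} the left-hand side is at least $1$, and we can assume that
$g>60$. By Theorem \ref{ineq}, it suffices to prove that
$\kappa(f)\geq g/60$.

If $s=1$, then $q_1\geq3$, since otherwise we could complete the square
in (\ref{sone}). So $\kappa(f)=K(q_1,n_1)\geq g/42$ by Lemma
\ref{sums}(a).

Suppose that $s\geq2$. Write $g=g^*+\gamma$, where $g^*=n_sg_{s-1}$ and
$\gamma=(n_s-1)(q_s-1)/2$. Applying Lemma \ref{sums}(b) to the terms
with $k<s$ in (\ref{sigma}), we obtain
\begin{equation}\label{split}
\kappa(f)\geq g^*/12+K(n_s,q_s).
\end{equation}
If $\gamma\leq4g^*$, this is at least $g/60$. So assume that
$\gamma>4g^*$; in particular, $\gamma>48$. We claim that $n_s\geq3$ and
$q_s\geq3$. Then (\ref{split}) and Lemma \ref{sums}(a) give
$\kappa(f)\geq g/42$.

If $q_s\leq2$, then $\gamma<n_s\leq g^*$, which is a contradiction. To
exclude $n_s=2$, notice that $m_k\leq6g_k$ for all $k\geq1$. For $k=1$
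this holds because $(1-1/n_1)(1-1/q_1)\geq1/3$. For $k\geq2$, formula
(\ref{genus}) gives $6g_k\geq6n_k+3(n_k-1)(q_k-1)\geq n_kq_k$. Now, if
$n_s=2$, the inequality $e_s>0$ gives
$\gamma<q_s/2<m_{s-1}\leq6g_{s-1}=3g^*$, again a contradiction.
\end{proof}

The theorems of Siegel and Faltings turn these results into arithmetic
statements.

\begin{cor}
Let $f$ be a polynomial with coefficients in a number field $k$ and one
place at infinity. Equivalence is understood over $\C$.
\begin{itemize}
\item[(a)] If $f$ is not equivalent to $x$, $f_{A_{2g}}$, $f_{E_6}$ or
$f_{E_8}$, then the equation $f(x,y)=c$ has infinitely many solutions in
integers of $k$ for at most one value of $c$.
\item[(b)] If $g>120$ and $f$ is not equivalent to a polynomial
$x^2+p(y)$, then this equation has infinitely many solutions in $k$ for
at most one value of $c$.
\end{itemize}
\end{cor}

\begin{proof}
A fibre with infinitely many integral points is rational, and a fibre
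with infinitely many $k$-points has geometric genus at most $1$. Apply
Theorems \ref{class} and \ref{linear}.
\end{proof}

\begin{rem}
{\rm We do not claim that the constant $1/60$ is optimal. For instance,
when $s=1$ and $q_1$ tends to infinity, (\ref{ratio}) shows that
$g(C_a)+g(C_b)\geq(1/12-o(1))\,g$.}
\end{rem}

\end{document}
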